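\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\finish}{\hfill$\Box$\par\medskip}

\title{A short proof of two generalizations of the Alon-Tarsi polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefetz~\cite{Hefetz} gave two characterizations of Alon-Tarsi choosability. One is a weighted sum over the subdigraphs of an orientation, and the other is a weighted sum over proper colorings. His proofs rely on Ryser's formula for the permanent or, for the second result, on a lemma of Scheim. We derive both characterizations, in a few lines each, from the exponential series. In each case we multiply out one product to get the weighted sum, and read off its lowest-degree part to get the relevant coefficient of the graph polynomial. The two proofs use no permanents, interpolation, induction or counting of orientations. The same argument gives Hefetz's extension to arbitrary polynomials, and a version of the first characterization in which the list sizes are unrelated to the orientation.
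\end{abstract}

\section{Introduction}\label{sec::intro}

Let $G=(V,E)$ be a graph. An assignment of colors to its vertices is \emph{proper} if the two ends of each edge receive different colors. The \emph{chromatic number} $\chi(G)$ is the least number of colors in such an assignment. In list coloring, which goes back to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, each vertex must take its color from a list of its own. The \emph{choice number} $ch(G)$ is the least $k$ such that a proper coloring can be chosen from any lists of size $k$.

An upper bound on $\chi(G)$ requires only one coloring, whereas an upper bound on $ch(G)$ has to deal with all possible lists. Alon and Tarsi~\cite{AT92} showed that a single non-zero coefficient of a polynomial can deal with all of them at once. This paper concerns two ways of computing that coefficient.

\subsection{The Alon-Tarsi polynomial method}\label{subsec::method}

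Throughout, $G$ has vertex set $V=\{1,\ldots,n\}$ and $m$ edges. Parallel edges are allowed, but loops are not. The \emph{graph polynomial}
$$
P_G(x_1,\ldots,x_n)=\prod_{\{i,j\}\in E,\ i<j}(x_i-x_j)
$$
is homogeneous of degree $m$, and its zeros are exactly the improper colorings.

\begin{definition}\label{def::AT}
Given $f:V\to\mathbb{N}^+$, the graph $G$ is \emph{$f$-AT} if some monomial $\prod_i x_i^{t_i}$, with $t_i<f(i)$ for all $i$, has a non-zero coefficient in $P_G$. The \emph{Alon-Tarsi number} $AT(G)$ is the least $k$ for which this holds with $f\equiv k$.
\end{definition}

An $f$-AT graph can be colored from any lists of sizes $f(i)$, and so $ch(G)\le AT(G)$ (see~\cite{AT92,CNSS}). Alon and Tarsi expressed the coefficients of $P_G$ as signed counts of eulerian subdigraphs. For line graphs of $k$-regular $k$-edge-colorable multi-graphs, Alon~\cite{Alon} gave a criterion in terms of signed colorings. The next two theorems generalize these results. They are the main results of Hefetz~\cite[Theorems 1.5 and 1.7]{Hefetz}.

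\begin{theorem}[\cite{Hefetz}]\label{th::subgraphs}
Let $D$ be an orientation of $G$ with out-degrees $d_1,\ldots,d_n$, and put $f(i)=d_i+1$. Fix any real numbers $u^i_j$, where $1\le i\le n$ and $1\le j\le d_i$. Then $G$ is $f$-AT if and only if
$$
\Sigma_1:=\sum_{A\subseteq E(D)}(-1)^{|A|}\prod_{i=1}^n\prod_{j=1}^{d_i}\bigl(d_A^+(i)-d_A^-(i)-u^i_j\bigr)\neq0 ,
$$
where $d_A^+(i)$ and $d_A^-(i)$ count the arcs of $A$ leaving and entering $i$.
\end{theorem}

\begin{theorem}[\cite{Hefetz}]\label{th::colorings}
Suppose that $f:V\to\mathbb{N}^+$ satisfies $\sum_i f(i)=m+n$, and put $d_i=f(i)-1$. Write $C_f$ for the set of proper colorings $c\in\{0,\ldots,\max_i d_i\}^n$ of $G$. Then $G$ is $f$-AT if and only if
$$
\Sigma_2:=\sum_{c\in C_f}(-1)^{c_1+\cdots+c_n}\prod_{i=1}^n\binom{d_i}{c_i}\,P_G(c)\neq0 .
$$
\end{theorem}

To prove Theorem~\ref{th::subgraphs}, Hefetz repeats columns of the incidence matrix so as to express the coefficient as a permanent. He then borders this matrix with the numbers $-u^i_j$, transposes it, and applies Ryser's formula. Another proof can be assembled from results on polynomials with one variable for each edge. The coefficient formula of Schauz~\cite{Schauz}, Laso\'n~\cite{Lason}, and Karasev and Petrov~\cite{KP}, applied on $\{0,1\}^E$, turns $\Sigma_1$ into a coefficient of such a polynomial. This must then be matched with a coefficient of $P_G$. One can use the permanent duality of Bradshaw et al.~\cite[Theorem 3.1]{BCMMW}, or count eulerian subdigraphs as Deng and Zhu do~\cite[proof of Proposition 14]{DZ} and invoke the theorem of Alon and Tarsi. Each of these routes needs a formula for alternating sums and a separate counting argument. The proof below needs neither.

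Hefetz proves Theorem~\ref{th::colorings} once from Ryser's formula and once from a lemma of Scheim~\cite{Scheim}. It is also the case of the coefficient formula in which the grid consists of consecutive integers. That formula already has short proofs, which establish a one-variable interpolation identity and apply it monomial by monomial. The saving here is therefore smaller: the auxiliary identity disappears, and the theorem follows from the same argument as Theorem~\ref{th::subgraphs}, with the roles of $P_G$ and $\prod_i x_i^{d_i}$ exchanged.

Our ingredients are classical. The pairing defined below is the apolar, or Fischer, pairing~\cite{Fischer}. Comparing a product of factors $1-e^{y}$ with its lowest-degree part is familiar from the derivation of Weyl's dimension formula (see e.g.~\cite{FH}) and from the theory of box splines~\cite{BHR}. In one variable it is the usual way of evaluating alternating binomial sums by means of $(e^x-1)^k$. Our contribution is the observation that this device proves both of Hefetz's theorems directly.

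We also prove two extensions. The first is Hefetz's general form of Theorem~\ref{th::colorings}, on which his applications to hypergraphs and $T$-colorings are based~\cite[Theorem 2.1]{Hefetz}.

\begin{theorem}[\cite{Hefetz}]\label{th::polynomials}
Let $d_1,\ldots,d_n\in\mathbb{N}$, and let $P\in\mathbb{R}[x_1,\ldots,x_n]$ have degree at most $\sum_i d_i$. Suppose that
$$
\sum_{c_1=0}^{d_1}\cdots\sum_{c_n=0}^{d_n}(-1)^{c_1+\cdots+c_n}\prod_{i=1}^n\binom{d_i}{c_i}\,P(c)\neq0 .
$$
Then $\prod_i x_i^{d_i}$ has a non-zero coefficient in $P$. Moreover, $P$ takes a non-zero value on $S_1\times\cdots\times S_n$ whenever $S_i\subseteq\mathbb{R}$ and $|S_i|>d_i$ for all $i$.
\end{theorem}

The second allows more general weights than Theorem~\ref{th::subgraphs} does, and assumes no relation between $f$ and $D$.

\begin{theorem}\label{th::weights}
Let $D$ be any orientation of $G$, and let $f:V\to\mathbb{N}^+$ be arbitrary. Then $G$ is $f$-AT if and only if some real polynomial $W$, of degree less than $f(i)$ in $x_i$ for every $i$, satisfies
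$$
\sum_{A\subseteq E(D)}(-1)^{|A|}\,W\bigl(d_A^+(1)-d_A^-(1),\ldots,d_A^+(n)-d_A^-(n)\bigr)\neq0 .
$$
\end{theorem}

\subsection{Preliminaries}\label{subsec::prelim}

We write $\mathbb{N}=\{0,1,2,\ldots\}$ and $\mathbb{N}^+=\{1,2,\ldots\}$. For $t\in\mathbb{N}^n$ put $x^t=\prod_i x_i^{t_i}$, $t!=\prod_i t_i!$ and $|t|=\sum_i t_i$. For $a\in\mathbb{R}^n$ put $a\cdot x=\sum_i a_ix_i$. Empty products and $0^0$ are equal to $1$. For a set $A$ of arcs, $\delta_A$ is the vector with entries $d_A^+(i)-d_A^-(i)$.

Given a real polynomial $Q=\sum_t Q_tx^t$ and a formal power series $F=\sum_t F_tx^t$, define
$$
\pair{Q}{F}=\sum_t t!\,Q_tF_t .
$$
This is a finite sum, and it is linear in $F$. Since $e^{a\cdot x}=\sum_t a^tx^t/t!$, we have
\begin{equation}\label{eq::eval}
\pair{Q}{e^{a\cdot x}}=Q(a).
\end{equation}

In Theorems~\ref{th::subgraphs} and~\ref{th::colorings} the vector $d=(d_1,\ldots,d_n)$ satisfies $|d|=m$. Hence $x^d$ is the only monomial of degree $m$ allowed by Definition~\ref{def::AT}, and in both theorems \emph{$G$ is $f$-AT if and only if $(P_G)_d\neq0$}.

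\medskip

\noindent Section~\ref{sec::proofs} contains the proofs of Theorems~\ref{th::subgraphs} and~\ref{th::colorings}. The two extensions, which these proofs do not use, are treated in Section~\ref{sec::general}. We close with some remarks and a question in Section~\ref{sec::remarks}.

\section{Proving the two generalizations}\label{sec::proofs}

\noindent\textbf{Proof of Theorem~\ref{th::subgraphs}:}
Let $W=\prod_{i=1}^n\prod_{j=1}^{d_i}(x_i-u^i_j)$, and multiply out the product
\begin{equation}\label{eq::F}
F:=\prod_{(i,j)\in E(D)}\bigl(1-e^{x_i-x_j}\bigr)=\sum_{A\subseteq E(D)}(-1)^{|A|}e^{\delta_A\cdot x}.
\end{equation}
By~\eqref{eq::eval}, $\Sigma_1=\pair{W}{F}$. Now $W$ is $x^d$ plus terms of degree less than $m$. Since $1-e^y=-y-y^2/2-\cdots$, the product $F$ is $\pm P_G$ plus terms of degree greater than $m$. Thus $x^d$ is the only monomial that can occur in both, and $\Sigma_1=\pm d!\,(P_G)_d$.
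\finish

\noindent\textbf{Proof of Theorem~\ref{th::colorings}:}
Multiply out the product
\begin{equation}\label{eq::H}
H:=\prod_{i=1}^n\bigl(1-e^{x_i}\bigr)^{d_i}=\sum_{c}(-1)^{|c|}\prod_{i=1}^n\binom{d_i}{c_i}\,e^{c\cdot x},
\end{equation}
where $c$ ranges over $\{0,\ldots,\max_i d_i\}^n$. As $P_G$ vanishes at improper colorings, \eqref{eq::eval} gives $\Sigma_2=\pair{P_G}{H}$. Now $P_G$ has degree $m$, and $H$ is $(-1)^mx^d$ plus terms of degree greater than $m$. Thus $\Sigma_2=(-1)^m d!\,(P_G)_d$.
\finish

\section{Arbitrary polynomials and weights}\label{sec::general}

\noindent\textbf{Proof of Theorem~\ref{th::polynomials}:}
By~\eqref{eq::eval} and~\eqref{eq::H}, the sum in the hypothesis is $\pair{P}{H}$. Since $\deg P\le|d|$, this equals $(-1)^{|d|}d!\,P_d$, as in the previous proof. Hence $P_d\neq0$.

The last assertion now follows from the Combinatorial Nullstellensatz~\cite{CNSS}. For completeness we give Kouba's proof~\cite{Kouba} in the present notation. We may assume that $|S_i|=d_i+1$. The Vandermonde matrix $(s^k)_{s\in S_i,\,0\le k\le d_i}$ is invertible, so some linear combination $K_i$ of the series $e^{sx_i}$, $s\in S_i$, equals $x_i^{d_i}$ plus terms of higher degree. Then $K=\prod_iK_i$ is $x^d$ plus terms of higher degree, and $\pair{P}{K}=d!\,P_d\neq0$. By~\eqref{eq::eval}, $\pair{P}{K}$ is a linear combination of the values of $P$ on $S_1\times\cdots\times S_n$. One of these values is therefore non-zero.
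\finish

\noindent\textbf{Proof of Theorem~\ref{th::weights}:}
The sum in question is $\pair{W}{F}$, with $F$ as in~\eqref{eq::F}. If a monomial $x^t$ shows that $G$ is $f$-AT, then $|t|=m$, and $W=x^t$ gives $\pair{W}{F}=\pm t!\,(P_G)_t\neq0$.

Conversely, if $\pair{W}{F}\neq0$, then some monomial $x^s$ occurs in both $W$ and $F$. As it occurs in $W$, we have $s_i<f(i)$ for all $i$. Since $y$ divides the series $1-e^y$, the polynomial $P_G$ divides the series $F$. Hence $x^s$ is a multiple of a monomial occurring in $P_G$, and that monomial shows that $G$ is $f$-AT.
\finish

\section{Concluding remarks and open problems}\label{sec::remarks}

\textbf{Eulerian subdigraphs.} We did not use the characterization of Alon and Tarsi, so it can be recovered by Hefetz's choice $u^i_j=j$. The entries of $\delta_A$ add up to zero. Thus, if $\delta_A\neq0$, then for some $i$ its $i$th entry lies in $\{1,\ldots,d_i\}$, and $A$ contributes nothing to $\Sigma_1$. Each remaining set $A$ contributes $(-1)^{|A|+m}d!$. It follows that $(P_G)_d=\pm\sum_{A:\,\delta_A=0}(-1)^{|A|}$.

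\medskip

\noindent\textbf{Other linear forms.} The identity behind Theorem~\ref{th::subgraphs} does not depend on the factors of $P_G$ being differences of two variables. Let $P=\prod_{r=1}^m(a_r\cdot x)$ with $a_r\in\mathbb{C}^n$, let $|d|=m$, and let $W$ be $x^d$ plus any terms of degree less than $m$. Pairing $W$ with $\prod_r(1-e^{a_r\cdot x})$, by the same formula over $\mathbb{C}$, gives
$$
\sum_{A\subseteq\{1,\ldots,m\}}(-1)^{|A|}\,W\Bigl(\sum_{r\in A}a_r\Bigr)=(-1)^m d!\,P_d .
$$
When $n=m$ and $W=x_1\cdots x_n$, this is Ryser's formula.

\medskip

\noindent\textbf{Choosing the weights.} If $G$ is bipartite, then every eulerian subdigraph has an even number of arcs, so the choice $u^i_j=j$ gives all non-zero terms of $\Sigma_1$ the same sign. For which other natural families of graphs can one write down a weight $W$ in Theorem~\ref{th::weights} that avoids cancellation and determines $AT(G)$?

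\end{document}
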